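\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\Delta s}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[BV stability of strong rarefaction waves]{A sharp criterion for the BV stability of strong rarefaction waves, with application to magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
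\subjclass{Primary: 35L65, 35B35; Secondary: 76W05.}
\keywords{Conservation laws, strong rarefaction wave, interaction of waves, Glimm functional, spectral stability, magnetohydrodynamics.}

\begin{document}

\begin{abstract}
We study small BV perturbations of a centered rarefaction wave of arbitrary strength, for a strictly hyperbolic system of conservation laws. If the wave belongs to an intermediate family, weak waves are reflected back and forth inside the fan. The known stability theorems then require weights that dominate the absolute values of all these reflections. We prove global existence and uniform BV stability under a spectral condition alone, and show that an unstable eigenvalue rules out the estimate. As an application, all fast and slow rarefaction waves of ideal magnetohydrodynamics with nonzero normal and transverse fields are stable, although the weights can fail to exist for strong slow waves. The main tools are Glimm functionals with exponential weights and a nonlocal change of unknown that removes the reflections in one direction.
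\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{cl}
U_t+f(U)_x=0,\qquad U(t_0,\cdot)=U_0,\qquad U\in\R^n,
\end{equation}
near a centered rarefaction wave whose strength is not small. A weak wave entering such a fan is partly reflected at every point of it. If the fan belongs to the first or the last characteristic family, the reflected waves all cross it in one direction and leave. If it belongs to an intermediate family, they travel in both directions and are reflected again and again. Our aim is to decide when the total variation of a perturbation stays small for all time.

We assume that $f$ is smooth, that $A=Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$, and that each field is genuinely nonlinear or linearly degenerate. The eigenvectors satisfy $l_ir_j=\delta_{ij}$, and $\nabla\lambda_j\cdot r_j>0$ in the genuinely nonlinear fields. Fix such a field $k$, normalize $\nabla\lambda_k\cdot r_k=1$, and consider a rarefaction curve
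\[
\bar U'(\theta)=r_k(\bar U(\theta)),\qquad \lambda_k(\bar U(\theta))=\theta,\qquad \theta_-\le\theta\le\theta_+ .
\]
The assumptions on $f$ are needed only near this curve. Extend $\bar U$ by constants to $\R$. The \emph{background solution} is $U_{\rm b}(t,x)=\bar U(x/t)$, and $U_{\rm b}(0,\cdot)$ denotes its Riemann data. We call the families $j<k$ \emph{left-going} and the families $j>k$ \emph{right-going}. Together they are the \emph{transversal} families.

Evaluate $\lambda_i,l_i,r_i$ at $\bar U(\theta)$, write $'=d/d\theta$, and set
\begin{equation}\label{b}
b_{ji}=-\lambda_i'\delta_{ij}-(\lambda_i-\theta)\,l_jr_i' .
\end{equation}
The function $t^\mu\sum_i y_i(x/t)r_i$ solves the linearized equation $V_t+(A(U_{\rm b})V)_x=0$ in the fan exactly when $\mu y_j+(\lambda_j-\theta)y_j'=\sum_ib_{ji}y_i$ for all $j$. Since $b_{jk}=-\delta_{jk}$, the transversal components obey a closed system. Requiring that no wave enter the fan, we arrive at
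\begin{equation}\label{evp}
\begin{cases}
\mu y_j+(\lambda_j-\theta)y_j'=\sum_{i\ne k}b_{ji}y_i,& j\neq k,\quad \theta_-<\theta<\theta_+,\\
y_j(\theta_-)=0\ \text{ for }j>k,& y_j(\theta_+)=0\ \text{ for }j<k.
\end{cases}
\end{equation}

\begin{definition}
A number $\mu\in\mathbb C$ is an \emph{eigenvalue} if \eqref{evp} has a nonzero solution. The background solution is \emph{spectrally stable} if there is no eigenvalue with $\re\mu\ge0$.
\end{definition}

\begin{definition}
A bounded function $U\in C([t_0,\infty);L^1_{\rm loc})$ is an \emph{entropy solution} if it satisfies \eqref{cl} in the sense of distributions, and $\eta(U)_t+\psi(U)_x\le0$ for every smooth convex entropy $\eta$ with flux $\psi$.
\end{definition}

We write $\|\cdot\|_{BV}$ for the sum of the supremum norm and the total variation.

\begin{theorem}\label{main}
{\rm(i)} Let $U_{\rm b}$ be spectrally stable. There are $\eps_0,C_0>0$ such that, if $t_0\ge0$ and
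$\|U_0-U_{\rm b}(t_0,\cdot)\|_{BV}\le\eps\le\eps_0$,
then \eqref{cl} has a global entropy solution with
\begin{equation}\label{est}
\|U(t,\cdot)-U_{\rm b}(t,\cdot)\|_{BV}\le C_0\eps\qquad\text{for all }t\ge t_0 .
\end{equation}

{\rm(ii)} Suppose there is an eigenvalue with $\re\mu>0$. Then there are $V_0\in C_c^\infty(\R;\R^n)$ and $c>0$ such that, for small $\eps$, every global weak solution with $U(1,\cdot)=U_{\rm b}(1,\cdot)+\eps V_0$ satisfies $\|U-U_{\rm b}\|_{L^\infty}\ge c\sqrt\eps$. In particular, the conclusion of {\rm(i)} is false.
\end{theorem}

Our main example is ideal magnetohydrodynamics in Lagrangian coordinates:
\begin{equation}\label{mhd}
\begin{cases}
v_t-u_x=0,\qquad u_t+(p+\frac12|\mathbf B|^2)_x=0,\\
(v\mathbf B)_t-B_1\mathbf u_x=0,\qquad \mathbf u_t-B_1\mathbf B_x=0,\\
E_t+\big(u(p+\frac12|\mathbf B|^2)-B_1\mathbf B\cdot\mathbf u\big)_x=0 .
\end{cases}
\end{equation}
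Here $v$ is the specific volume, $(u,\mathbf u)\in\R\times\R^2$ the velocity, and $(B_1,\mathbf B)$ the magnetic field, with $B_1\ne0$ constant. The pressure is $p=(\gamma-1)e/v$ with $\gamma>1$, and $E=e+\frac12(u^2+|\mathbf u|^2+v|\mathbf B|^2)$. Where $v,e>0$ and $\mathbf B\ne0$, the system has seven distinct speeds $0,\pm c_s,\pm c_A,\pm c_f$, with $0<c_s<c_A<c_f$. The slow and fast fields are genuinely nonlinear, and the other three are linearly degenerate.

\begin{theorem}\label{thm:mhd}
Every fast or slow rarefaction wave of \eqref{mhd} in this region is spectrally stable. Hence Theorem \ref{main}{\rm(i)} applies to it, whatever its strength.
\end{theorem}

Let us describe earlier work. Glimm's theorem \cite{Gl} covers weak background waves. Perturbations of large Riemann solutions were treated by Schochet \cite{Sc}, Bressan and Colombo \cite{BC}, Lewicka and Trivisa \cite{LT}, and Lewicka \cite{L1}. For one strong rarefaction wave of a general system, the closest results are those of Lewicka \cite{L2,L3}. She proves global existence when there are positive weights $\omega_i(\theta)$ such that, in our notation,
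\begin{equation}\label{W}
\sgn(k-i)\,\omega_i'>\frac{b_{ii}}{|\lambda_i-\theta|}\,\omega_i+\sum_{j\ne i,k}\frac{|b_{ji}|}{|\lambda_j-\theta|}\,\omega_j\qquad(i\neq k),
\end{equation}
and $L^1$ stability under a stronger condition. For $k=1$ or $k=n$, exponential weights always satisfy \eqref{W}. Such weights underlie the results on strong rarefaction waves in gas dynamics by Zhang \cite{Zh}, Chen, Kuang and Zhang \cite{CKZ}, Ding, Kuang and Zhang \cite{DKZ}, and Ding and Yuan \cite{DY}. Smooth multidimensional perturbations of gas-dynamical rarefactions are studied in \cite{JL}. Eigenvalue problems in the variables $(\log t,x/t)$ were used for patterns of shocks in \cite{LS,LZ}.

To our knowledge, no BV stability theorem was available for a rarefaction wave that violates \eqref{W}. In \S\ref{app} we show that \eqref{W} implies spectral stability, and that it fails for some slow waves of \eqref{mhd}. Theorem \ref{main} therefore extends the existence theorem of \cite{L3} strictly, and it leaves undecided only the case where the rightmost eigenvalues lie on the imaginary axis. We do not address uniqueness or $L^1$ dependence.

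Our starting point is the idea used in \cite{DY}: weight a weak wave by the exponential of the amount of strong rarefaction it has still to cross. This absorbs reflections of any size, provided they do not form a loop between left-going and right-going waves. We break the loop by subtracting from the unknown an integral of its left-going part. This device is modeled on Dafermos's redistribution of damping \cite{D2}, and we implement it in a random choice scheme of the type introduced in \cite{DH}. The fan is built into the scheme between two characteristic free boundaries, where it acts as a damping on the $k$-waves. The price is an error term containing the perturbation itself but not its variation. Spectral stability controls this term. The pairing of a damping estimate with a linear estimate of lower order is familiar from the theory of smooth perturbations of traveling waves \cite{MZ,FR}.

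In \S\ref{s2} we introduce coordinates attached to the fan, study the linearized problem, and prove Theorem \ref{main}(ii). The approximate solutions are built in \S\ref{s3}. In \S\ref{s4} we estimate wave interactions and Glimm functionals. In \S\ref{s5} we pass to the limit and prove Theorem \ref{main}(i). The appendix, \S\ref{app}, contains the computations for \eqref{mhd}.

\section{Riemann Problems and the Background Solution}\label{s2}

After a linear change of $(t,x)$ we may take $[\theta_-,\theta_+]=[0,1]$ in \S\S\ref{s2}--\ref{s5}. The constants $C,c>0$ and those in $O(\cdot)$ depend only on $f$ and $\bar U$. The number $\delta>0$ is small and will be fixed in \S\ref{s5}. We write $\alpha^-=\max\{-\alpha,0\}$, and $y^\perp=(y_j)_{j\ne k}$.

\subsection{Wave curves}
We use the following standard facts \cite{Gl,Br,D1}. Two nearby states $U_l,U_r$ are joined by Lax's solution of the Riemann problem, with signed strengths $\alpha=\mathcal S(U_l,U_r)\in\R^n$. We parametrize rarefaction and contact curves by the flow of $r_j$, so that shocks have negative strength. The map $\mathcal S$ is of class $C^{2,1}$, and $\partial_{U_r}\mathcal S(U,U)$ has rows $l_j(U)$. A $k$-shock of strength $\alpha$ has speed
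\begin{equation}\label{speed}
\lambda_k(U_r)+\tfrac12|\alpha|+O(\alpha^2)=\lambda_k(U_l)-\tfrac12|\alpha|+O(\alpha^2).
\end{equation}
An $i$-wave \emph{approaches} a $j$-wave on its right if $i>j$, or if $i=j$ and one of them is a shock. If $\alpha=\mathcal S(U_l,U_m)$ and $\beta=\mathcal S(U_m,U_r)$, then
\begin{equation}\label{glimm}
\mathcal S(U_l,U_r)=\alpha+\beta+O\Big(\sum_{\rm approaching}|\alpha_i||\beta_j|\Big).
\end{equation}

Label the integral curves of $r_k$ near $\bar U$ by $w\in\R^{n-1}$, and parametrize them by $\lambda_k=\theta$, for $\theta$ in a neighborhood of $[0,1]$. This gives smooth coordinates $(w,\theta)\mapsto\bar U^w(\theta)$, with $\bar U^0=\bar U$ on $[0,1]$. Let $\mathsf w(U)$ be the label of the curve through $U$. Define linear forms on $\R^{n-1}$ by
\[
\Pi_j=l_j\,\partial_w\bar U^w\big|_{w=0},\qquad\text{evaluated at $\theta=0$ if $j>k$, and at $\theta=1$ if $j<k$}.
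\]
Applying $l_j$ to the identity $I=\partial_w\bar U^w D\mathsf w+r_k\nabla\lambda_k$ gives
\begin{equation}\label{Pi}
\Pi_jD\mathsf w=l_j\quad\text{at $\bar U(0)$ if $j>k$, and at $\bar U(1)$ if $j<k$}.
\end{equation}
So, within $C\delta$ of that state, an $i$-wave of strength $\alpha$ with $i\ne j$ changes $\Pi_j\mathsf w$ by $O(\delta|\alpha|)$. A $k$-rarefaction does not change $\mathsf w$ at all.

\begin{lemma}\label{basis}
If $0$ is not an eigenvalue, the forms $\Pi_j$, $j\neq k$, are linearly independent.
\end{lemma}

\begin{proof}
Let $\Pi_jz=0$ for all $j\ne k$. The function $V=\partial_w\bar U^w|_{w=0}\,z$ of $x/t$ solves the linearized equation, so its transversal components solve \eqref{evp} with $\mu=0$. Hence $V$ is parallel to $r_k=\partial_\theta\bar U^0$, which forces $z=0$.
\end{proof}

\subsection{Coordinates attached to the fan}
Let $s=\log t$. The edges of the perturbed fan will be curves $x=ta_\pm(s)$, with speeds $\sigma_\pm=a_\pm+\dot a_\pm$. Put
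\[
\ell=a_+-a_-,\qquad x/t=a_-+\xi\ell,\qquad \sigma(s,\xi)=\sigma_-+\xi(\sigma_+-\sigma_-).
\]
For Lipschitz $a_\pm$ and BV solutions, \eqref{cl} is equivalent to
\begin{equation}\label{xi}
\ell\,U_s+f(U)_\xi-\sigma U_\xi=0,
\end{equation}
and the entropy inequality transforms in the same way.

We also let the label $w$ depend on $s$, and set $P=(w,a_-,a_+)$ and $\bar P=(0,0,1)$. Let $R(\xi)$ be the matrix with columns $r_i(\bar U(\xi))$. For $0\le\xi\le1$ write
\[
U=\Gamma(\xi,y,P):=\bar U^P(\xi)+R(\xi)y,\qquad \bar U^P(\xi)=\bar U^w(a_-+\xi\ell).
\]
Since $\bar U^w(x/t)$ solves \eqref{cl} for each fixed $w$, equation \eqref{xi} becomes
\begin{equation}\label{y}
y_s+(\sJ)_\xi=\sG\qquad(0<\xi<1),
\end{equation}
where
\begin{align*}
\sJ&=\ell^{-1}R^{-1}\{f(U)-f(\bar U^P)-\sigma Ry\},\\
\sG&=-R^{-1}R'\sJ-\ell^{-1}(\sigma_+-\sigma_-)y-R^{-1}\partial_w\bar U^w\,\dot w .
\end{align*}
These are smooth functions of $(\xi,y,P,\sigma_\pm,\dot w)$, affine in $(\sigma_\pm,\dot w)$. The flux $\sJ$ vanishes for $y=0$, and $\sG$ vanishes for $y=0$, $\dot w=0$. At the \emph{base point} $y=0$, $P=\bar P$, $(\sigma_-,\sigma_+)=(0,1)$, $\dot w=0$, the linearization of \eqref{y} in $y$ is
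\[
y_s+\Lambda y_\xi=\sB y,\qquad \Lambda=\operatorname{diag}(\lambda_j-\xi),\quad \sB=(b_{ji}).
\]

\begin{lemma}\label{M}
For $\xi\in[0,1]$ and $|y_l|,|y_r|,|P-\bar P|\le C\delta$,
\[
\mathcal S\big(\Gamma(\xi,y_l,P),\Gamma(\xi,y_r,P)\big)=\mathcal M(\xi,y_l,y_r,P)(y_r-y_l),
\]
where $\mathcal M$ has bounded first derivatives, $\mathcal M=I+O(\delta)$, and $\partial_\xi\mathcal M=O(\delta)$.
\end{lemma}

\begin{proof}
Take $\mathcal M=\int_0^1\partial_{U_r}\mathcal S(U_l,U_l+\tau(U_r-U_l))R(\xi)\,d\tau$. This is a $C^{1,1}$ function, and $\mathcal M(\xi,0,0,\bar P)=I$ for every $\xi$.
\end{proof}

\subsection{The linearized problem}
Let $\Lambda^\perp,\sB^\perp$ be the transversal blocks of $\Lambda,\sB$. Norms of measures are total masses.

\begin{lemma}\label{lin}
Assume spectral stability. Let $z\in L^\infty(0,s_*;BV(0,1))$ be Lipschitz in $s$ with values in $L^1$, and let
\[
z_s+\Lambda^\perp z_\xi=\sB^\perp z+F\quad\text{on }(0,s_*)\times(0,1),
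\]
where $F$ is a measure. Put $g_j=z_j(\cdot,0+)$ for $j>k$ and $g_j=z_j(\cdot,1-)$ for $j<k$. Then, for $0<\tau\le1$,
\[
\|z\|_{L^1}\le2\tau\|z_s\|+C_\tau\big(\|z(0)\|_{L^1}+\|F\|+\|g\|_{L^1}\big),
\]
with $C_\tau$ independent of $s_*$.
\end{lemma}

\begin{proof}
Consider first $\mu z+\Lambda^\perp z'=\sB^\perp z+F$ on $(0,1)$, with incoming values $g$. Write it as $z'+\mu\mathsf Dz=\mathsf Ez+\mathsf DF$, where $\mathsf D=(\Lambda^\perp)^{-1}$ is diagonal with distinct entries. Choose a smooth matrix $\mathsf X$ such that $\mathsf E+\mathsf D\mathsf X-\mathsf X\mathsf D$ is diagonal. For $|\mu|\ge1$ the function $\zeta=(I+\mathsf X/\mu)z$ satisfies
\[
\zeta_j'+(\mu\mathsf D_{jj}-\mathsf E_{jj})\zeta_j=O(|\mu|^{-1}\sup|z|)+O(|F|).
\]
Integrate each equation from its incoming end. If $\re\mu\ge-1$, the integrating factors are bounded, and so
\[
\sup|\zeta|\le C(\|F\|+|g|+|\mu|^{-1}\sup|z|).
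\]
Thus $\sup|z|\le C(\|F\|+|g|)$ for large $|\mu|$ in this half-plane.

The boundary value problem is uniquely solvable off the zeros of an entire determinant, and these zeros are the eigenvalues. Only finitely many of them lie in $\re\mu\ge-1$, and none in $\re\mu\ge0$. Therefore the solution operator $\mathsf R(\mu):(F,g)\mapsto z\in L^1$ is analytic and uniformly bounded on $\re\mu\ge-\beta$, for some $\beta\in(0,\frac12]$.

Let $\rho(s)=\tau^{-2}se^{-s/\tau}$ for $s>0$ and $\rho(s)=0$ for $s\le0$. Its Laplace transform is $(1+\tau\mu)^{-2}$. The kernel
\[
\mathsf K(s)=\frac1{2\pi i}\int_{\re\mu=-\beta}e^{\mu s}(1+\tau\mu)^{-2}\mathsf R(\mu)\,d\mu
\]
has norm at most $C_\tau e^{-\beta s}$. It vanishes for $s<0$, as one sees by moving the contour to the right. Extend $z,F,g$ by zero outside $[0,s_*]$. Taking Laplace transforms gives
\[
\rho*z=\mathsf K*\big(F+z(0)\delta_0-z(s_*)\delta_{s_*},\,g\big).
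\]
The mass at $s_*$ does not contribute for $s<s_*$. Finally, since $\int s\rho=2\tau$, the $L^1$ norm of $z-\rho*z$ on $(0,s_*)\times(0,1)$ is at most $2\tau(\|z_s\|+\|z(0)\|_{L^1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
In terms of $\phi_j=(\lambda_j-\theta)y_j$, the system in \eqref{evp} and its adjoint are
\begin{equation}\label{phi}
\phi_j'=-\sum_{i\ne k}(l_jr_i')\phi_i-\frac{\mu+1}{\lambda_j-\theta}\phi_j,\qquad
z_i'=\sum_{j\ne k}z_j\,l_jr_i'+\frac{\mu+1}{\lambda_i-\theta}z_i .
\end{equation}
The solutions $\phi$ that satisfy the condition at $\theta=0$, and those that satisfy the condition at $\theta=1$, form spaces of dimensions $k-1$ and $n-k$. At an eigenvalue these spaces do not span, so some adjoint solution $z\ne0$ annihilates both. This means that $z_j(0)=0$ for $j<k$, and $z_j(1)=0$ for $j>k$.

Extend $z$ to $\theta<0$ by $z_j=z_j(0)(1-\theta/\lambda_j(\bar U(0)))^{-\mu-1}$ for $j>k$ and by zero for $j<k$. Extend it to $\theta>1$ in the symmetric way. The row vector $\mathbf z=\sum_{j\ne k}z_jl_j$ is Lipschitz, lies in $W^{1,1}(\R)$, and satisfies $\mathbf z'(A(\bar U)-\theta)=(\mu+1)\mathbf z$. Hence $\Phi=t^{-\mu-1}\mathbf z(x/t)$ obeys
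\[
\Phi_t+\Phi_xA(U_{\rm b})=0,\qquad \|\Phi(t)\|_{L^1}+t\|\Phi_x(t)\|_{L^1}=O(t^{-\re\mu}).
\]
Choose $V_0$ with $\int\mathbf zV_0\ne0$. If $m=\|U-U_{\rm b}\|_{L^\infty}$ is small, test the equation for $U-U_{\rm b}$ with $\Phi$. The linear terms cancel, and we get $\eps|\int\mathbf zV_0|=O(m^2)$.
\end{proof}

\begin{remark}
Unstable waves exist. Consider $v_t+(v^2/2)_x=0$, $\mathbf w_t+(\mathbf A(v)\mathbf w)_x=0$, where $\mathbf A(v)$ is $\operatorname{diag}(-L,L)$ conjugated by the rotation through the angle $\pi v$. Take the wave $v=x/t\in[0,1]$, $\mathbf w=0$, and solve \eqref{phi} with $(\phi_1,\phi_3)(0)=(1,0)$. For $\mu=0$ we have $\phi_1(1)\to-1$ as $L\to\infty$. For fixed $L$ and large $\mu>0$, the ratio $\phi_3/\phi_1$ stays small, so $\phi_1(1)>0$. Hence for large $L$ there is a positive eigenvalue.
\end{remark}

\section{Construction of Approximate Solutions}\label{s3}

From now on $U_{\rm b}$ is spectrally stable and $\eps\le\delta$. Until the last step of \S\ref{s5}, we take $t_0=1$, fix a final time $s_*$, and assume that $U_0$ is constant on each of the half-lines $\pm x\ge\xi_*-1$. Here $\xi_*$ is large, and the constants $C$ do not depend on $s_*$ or $\xi_*$.

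\subsection{Removing the reflections in one direction}
Define a matrix $\sT(\xi)$ by $\sT_{ji}=b_{ji}/(\lambda_j-\lambda_i)$ for $j>k>i$, with all other entries zero. Set
\begin{equation}\label{Psi}
\Psi(\xi)=\int_0^\xi\sT y\,d\xi',\qquad \hat y=y-\Psi .
\end{equation}
The vector $\Psi$ has only right-going components, and $\sT y=\sT\hat y$. So $\hat y$ determines $\Psi$ and $y$ explicitly. If the left-going components of \eqref{y} hold, with flux $\sJ^0$ at $\xi=0$, then
\begin{equation}\label{Xi}
\Psi_s=\Xi-\sT\sJ,\qquad\text{where}\quad \Xi(\xi):=\sT(0)\sJ^0+\int_0^\xi(\sT'\sJ+\sT\sG)\,d\xi' .
\end{equation}
Smooth solutions therefore satisfy $\hat y_s+D_y\sJ\,\hat y_\xi=\sH-\Xi$, with
\[
\sH:=\sG-\partial_\xi\sJ-D_y\sJ\,\sT y+\sT\sJ .
\]
Here $\partial_\xi\sJ$ is the derivative at fixed $y$. The function $\sH$ vanishes for $y=0$, $\dot w=0$. At the base point, $D_y\sH=\hat\sB:=\sB-\Lambda\sT+\sT\Lambda$. Its entries satisfy
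\begin{equation}\label{tri}
\hat b_{ji}=0\quad(j>k>i),\qquad \hat b_{jk}=-\delta_{jk}.
\end{equation}
Thus, to first order, left-going waves create no right-going waves, and $k$-waves are damped.

Let $\mathcal Y=\partial_\xi\bar U^P+R'y+R\sT y$ be the slope of $U$ where $\hat y$ is constant. At such a point \eqref{y} reads $y_s=\sH-\sT\sJ$. Comparing with \eqref{xi} gives the algebraic identity
\begin{equation}\label{id}
\partial_P\bar U^P\dot P+R(\sH-\sT\sJ)=-\ell^{-1}(A(U)-\sigma)\mathcal Y .
\end{equation}

\subsection{Approximate solutions}
Let $h=1/M$ with $M$ a power of $2$. The \emph{nodes} are $\xi_m=mh$, and the \emph{cells} are $I_m=(\xi_{m-1},\xi_m)$. The cells $I_1,\dots,I_M$ are \emph{inner}, and the others are \emph{outer}. The nodes $0$ and $M$ are the \emph{edges}. The time step is $\ds=\kappa h$, where $0<\kappa\le\delta$ is fixed below.

At each time level the data consist of $P$, a constant state on each outer cell, and a constant value $\hat y_m$ on each inner cell. They define a function $U^h(\xi)$, equal to $\Gamma(\xi,\hat y+\Psi,P)$ on $(0,1)$. Initially $P=\bar P$, and we take one-sided values at $\xi_m$ of $U_0$ and of the function $\hat y$ defined by $U_0$. One step goes as follows.

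\smallskip
\noindent\underline{Step 1. Riemann problems.}
Solve the Riemann problem at each node, and let
\[
\alpha^m=\mathcal S\big(U^h(\xi_m-),U^h(\xi_m+)\big).
\]
If the $k$-wave at an edge is a shock, let $\sigma_\pm$ be its speed. Otherwise let $\sigma_\pm$ be the value of $\lambda_k$ on the inner side of that $k$-wave. Write $V_m(\zeta)$ for the Riemann solution at node $m$, as a function of the \emph{relative speed} $\zeta=(\text{speed}-\sigma(\xi_m))/\ell$. Let $\sJ^0$ and $\sJ^1$ be the values of $\sJ$ at the states $V_0(0+)$ and $V_M(0-)$.

\smallskip
\noindent\underline{Step 2. Parameters.}
By Lemma \ref{basis} there is a unique $w^\circ$ with
\[
\Pi_jw^\circ=\Pi_j\mathsf w(U^h(0-))\quad(j>k),\qquad \Pi_jw^\circ=\Pi_j\mathsf w(U^h(1+))\quad(j<k).
\]
Set $\dot w=w^\circ-w$ and $\dot a_\pm=\sigma_\pm-a_\pm$. Compute $\Xi$ from \eqref{Xi}.

\smallskip
\noindent\underline{Step 3. Sampling.}
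Draw $\vartheta$ uniformly from $(-\frac12,\frac12)$, independently of earlier steps. For each $m$, give the state $V_m(\vartheta/\kappa)$ to the cell on the right of $\xi_m$ if $\vartheta>0$, and to the cell on its left if $\vartheta<0$. An inner cell receives the value $\hat y^*$ defined by $V_m(\vartheta/\kappa)=\Gamma(\xi_m,\hat y^*+\Psi(\xi_m),P)$. Let $U^*$ be the resulting function, formed with the old $\Psi$ and $P$.

\smallskip
\noindent\underline{Step 4. Source.}
A tilde denotes the next time level. Set $\tilde P=P+\ds\,\dot P$ and, on the inner cells,
\[
\tilde{\hat y}_m=\hat y_m^*+\ds\,H_m,\qquad H_m=\sH\big(\xi_m,\hat y_m^*+\Psi(\xi_m)\big)-\Xi(\xi_m).
\]
Then compute $\tilde\Psi$ from \eqref{Psi}.

\smallskip
We stop at the first level where $s\ge s_*$ or where
\[
\mathcal A:=\sum_m|\alpha^m|+|P-\bar P|+\sup_m|\hat y_m|
\]
exceeds $\delta$. Initially $\mathcal A\le C\eps$. Before the stop we have $U^h=\bar U+O(\delta)$, and all arguments of $\sJ,\sG,\sH$ are within $O(\delta)$ of the base point. Far from the fan all relative speeds point toward it, so the waves stay in $|\xi|\le\xi_*$. We fix $\kappa$ so that $\kappa|\zeta|<\frac12$ for all of them.

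Sampling may cut a rarefaction in two. We call the resulting parts, and the uncut waves, \emph{pieces}. A piece either stays at its node or moves to the next node in the direction of $\zeta$. An element of a wave with relative speed $\zeta$ moves with probability $\kappa|\zeta|$. Two facts will be used repeatedly.
\begin{itemize}
\item[(a)] On a fixed neighborhood of $[0,1]$, right-going waves have $c\le\zeta\le C$, and left-going waves have $-C\le\zeta\le-c$.
\item[(b)] A $k$-shock at an edge does not move. A $k$-rarefaction at an edge can move only outward.
\end{itemize}

\begin{remark}\label{mart}
We shall replace certain increments of size $O(h)$ by their conditional means. There are $O(1/h)$ steps. By Doob's inequality, the largest partial sum of the resulting errors has mean square $O(h)$. In this remark the constants may depend on everything except $h$. Since $h$ runs through powers of $\frac12$, these errors tend to zero almost surely. Only countably many increments are involved, and we fix a realization for which all their errors tend to zero. The symbol $o(1)$ refers to $h\to0$ with the other parameters fixed.
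\end{remark}

\section{Estimates of Glimm Functionals}\label{s4}

\subsection{The functionals}
Let $Q$ be the sum of $|\alpha_i^m||\alpha_j^{m'}|$ over all approaching pairs with $m<m'$. Let $K$ be a large constant, and define
\begin{gather*}
L_+=\sum_{m=0}^{M-1}\sum_{j>k}e^{K(1-\xi_m)}|\alpha_j^m|,\qquad
L_-=\sum_{m=1}^{M}\sum_{j<k}e^{K\xi_m}|\alpha_j^m|,\\
L_k=\sum_{m\in\mathbb Z}|\alpha_k^m| .
\end{gather*}
The exponents are $K$ times the amount of the fan that the wave has still to cross. The activity in the fan is measured by
\begin{gather*}
D=\sum_{m=0}^M\sum_{j\ne k}|\alpha_j^m|+\sum_{m=1}^{M-1}|\alpha_k^m|+(\alpha_k^0)^-+(\alpha_k^M)^-,\\
N=\int_0^1|y|\,d\xi+|\dot w|,\qquad Z=D+N .
\end{gather*}
For a small $\varrho>0$, let $D_\varrho$ be the total strength of the transversal waves at the nodes in $[0,\varrho]\cup[1-\varrho,1]$, and let
\[
Y=|y^\perp(0+)|+|y^\perp(1-)|+D_\varrho .
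\]
The constants do not depend on $\varrho$ until it is fixed. By Lemma \ref{M}, the jump of $y$ at an interior node is $\alpha^m+O(\delta|\alpha^m|)$. Hence
\begin{equation}\label{basic}
\|y\|_{BV(0,1)}+Y\le CZ,\qquad Y\le C(\varrho^{-1}N+D_\varrho+\delta Z).
\end{equation}
We have $\lambda_k(\Gamma(\xi,y,P))=a_-+\xi\ell+y_k+O(|y^\perp|+\delta|y|)$. So \eqref{speed} and Step 1 give
\begin{equation}\label{edge}
\begin{aligned}
\dot a_--y_k(0+)&=\tfrac12(\alpha_k^0)^-+O(Y+\delta Z),\\
\dot a_+-y_k(1-)&=-\tfrac12(\alpha_k^M)^-+O(Y+\delta Z).
\end{aligned}
\end{equation}
In particular, $|\dot P|\le CZ$.

\subsection{Local interaction estimates}
Fix a step. Let $\beta^m_j$ be the signed sum of the $j$-pieces at node $m$ after sampling. Let $q_m$ be the sum of the products of the strengths of approaching pieces at that node, and $q=\sum q_m$. Let $W/h$ be the total strength of the pieces that move across an inner cell. By (a) and (b), the conditional mean of $W$ satisfies
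\begin{equation}\label{Wm}
\mathbb EW\le C\ds\,D .
\end{equation}
Moreover $\sum h|\hat y_m^*-\hat y_m|\le CW$ and $\sum_{0<m<M}|\beta^m|\le C(D+W/h)$. Since $\ds/h\le\delta$, it follows that
\begin{equation}\label{small}
\ds\sup|H_m|+\sup|\tilde\Psi-\Psi|+|\tilde P-P|\le C(\ds\,Z+W).
\end{equation}
Set $\cR=q+\delta(\ds\,Z+W)+h\ds$, and let $\mathbf e_k$ be the $k$-th unit vector.

\begin{lemma}\label{local}
The new strengths are
\[
\tilde\alpha^m=\begin{cases}
\beta^m+O(q_m),& m<0\text{ or }m>M,\\
(I+\ds\,\hat\sB(\xi_m))\beta^m+\cE^m,&0<m<M,\\
\beta^m+\frac12\ds\,(\alpha_k^m)^-\mathbf e_k+\cE^m,&m=0,M,
\end{cases}
\]
where
\begin{gather*}
\sum_{m=0}^{M-1}|\cE^m|+\sum_{j\le k}|\cE^M_j|\le C\big(\ds\,(N+Y)+\cR\big),\\
|\cE^M|\le C(\ds\,Z+W+\cR).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\alpha^{*m}$ be the strengths of the jump of $U^*$ at $\xi_m$. A piece that crosses an outer cell keeps its strength. If it crosses an inner cell, its two values of $\hat y$ are kept, while $\xi$ changes by $h$ and $\Psi$ by $O(\delta h)$. By Lemma \ref{M}, its strength changes by a relative amount $O(\delta h)$. Therefore \eqref{glimm} gives
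\begin{equation}\label{star}
\sum_{m=0}^M|\alpha^{*m}-\beta^m|\le C(q+\delta W),
\end{equation}
and $\alpha^{*m}=\beta^m+O(q_m)$ at the remaining nodes.

\smallskip
\noindent\underline{Case 1. Nodes outside the fan.} Step 4 has no effect there.

\smallskip
\noindent\underline{Case 2. Interior nodes.}
Put $d_m=\hat y^*_{m+1}-\hat y_m^*=\alpha^{*m}+O(\delta|\alpha^{*m}|)$. We have $D_y\sH=\hat\sB+O(\delta)$ and $\partial_\xi\sH=O(|y|+|\dot w|)$. The variations of $\Psi$ and $\Xi$ on $[0,1]$ are $O(N)$. Hence
\[
\sum_{0<m<M}|H_{m+1}-H_m-\hat\sB(\xi_m)d_m|\le C\Big(\delta\sum|d_m|+N+W\Big).
\]
By Lemma \ref{M},
\[
\alpha^{*m}=\mathcal Md_m,\qquad \tilde\alpha^m=\tilde{\mathcal M}\big(d_m+\ds(H_{m+1}-H_m)\big).
\]
Here $\tilde{\mathcal M}=I+O(\delta)$, and $\tilde{\mathcal M}-\mathcal M=O(\ds\,Z+W)$ by \eqref{small}. Also $\sum|d_m|\le C\delta$ and $\ds\sum|d_m|\le C(\ds\,Z+W+q)$. Together with \eqref{star}, this gives $\sum_{0<m<M}|\cE^m|\le C(\ds\,N+\cR)$.

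\smallskip
\noindent\underline{Case 3. The edges.}
At $\xi=0$ we have $\Psi=\tilde\Psi=0$. Step 4 keeps the left state and changes the right state by $R(0)d$, where
\[
d=\ds\big(\dot a_-\mathbf e_k+H_1\big)+O\big(\ds(|\dot w|+\delta Z+h)\big).
\]
The state $V_0(0+)$ differs from $U^h(0+)$ only by right-going waves, so $\sT(0)\sJ^0=O(Y+\delta Z)$. Using \eqref{tri}, we find
\[
H_1=-y_k(0+)\mathbf e_k+O(N+Y+\delta Z+h+W/h).
\]
Now \eqref{edge} yields
\[
d=\tfrac12\ds\,(\alpha_k^0)^-\mathbf e_k+O\big(\ds(N+Y)+\cR\big).
\]
Since $\tilde\alpha^0-\alpha^{*0}=d+O(\delta|d|)$, the claim for $m=0$ follows.

At $\xi=1$ it is the left state that changes. This reverses a sign, as does the second line of \eqref{edge}. The only new term is $\tilde\Psi(1)-\Psi(1)$. It has only right-going components, and its size is $O(\ds\,Z+W)$. It therefore contributes $O(\delta(\ds\,Z+W))$ to the components $j\le k$.
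\end{proof}

\subsection{Uniform estimates}
Let $\Sigma$ denote summation over the steps before the stop, and put
\[
\cZ_h=\Sigma\,\ds\,Z,\qquad \cN_h=\Sigma\,\ds\,N .
\]

\begin{theorem}\label{damp}
If $\delta$ is small enough, then
\begin{gather}
\max\mathcal A+\cZ_h\le C(\eps+\cN_h)+o(1),\label{d1}\\
\Sigma\,\ds\,|\dot w|\le C(\eps+\delta\cZ_h)+o(1).\label{d2}
\end{gather}
The maximum is over all levels, including the last one.
\end{theorem}

\begin{proof}
We omit the terms $o(1)$ that come from Remark \ref{mart} and from $\Sigma\,h\ds$. Thus $\Sigma W\le C\cZ_h$, by \eqref{Wm}.

\smallskip
\noindent\underline{Step 1. Creation of waves.}
Let $\cC=\Sigma\sum_m|\tilde\alpha^m-\beta^m|$. Lemma \ref{local} gives $\cC\le C(\cZ_h+\Sigma q)$. Cutting a rarefaction does not change $Q$, and merging the pieces at the nodes lowers it by at least $q$. Hence
\[
\tilde Q-Q\le-q+C\delta\sum_m|\tilde\alpha^m-\beta^m|,
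\]
and so $\Sigma q\le C\delta(\eps+\cC)$. For small $\delta$ we conclude that
\begin{equation}\label{cre}
\cC\le C(\eps+\cZ_h),\qquad \Sigma\,\cR\le C\delta(\eps+\cZ_h).
\end{equation}
At every level, $\sum_m|\alpha^m|\le C(\eps+\cC)$ and $|P-\bar P|\le C\cZ_h$. The state at $\xi=-\infty$ never changes. Adding up the jumps from there bounds first $\hat y_1$ and then every $\hat y_m$. This gives
\begin{equation}\label{A}
\max\mathcal A\le C(\eps+\cZ_h).
\end{equation}

\noindent\underline{Step 2. Waves crossing the edges.}
Consider the right-going waves and the $k$-shocks at the nodes $m<0$. By (a) and (b), no such piece arrives from node $0$. They are created only by the errors $O(q_m)$. So the total strength of such pieces that move to node $0$ is at most $C(\eps+\Sigma q)$. The same holds for the left-going waves and $k$-shocks that move from node $M+1$ to node $M$. Call the sum of these two totals $\mathcal I$. Then
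\begin{equation}\label{in}
\mathcal I\le C(\eps+\delta\cZ_h).
\end{equation}
The transversal pieces that move outward from an edge have total strength at most $C(\eps+\cC)$, since by (a) none of their family moves back in.

The states $U^h(0-)$ and $U^h(1+)$ change only when these pieces, or $k$-rarefactions, cross their cells. By \eqref{Pi},
\[
\Sigma|\tilde w^\circ-w^\circ|\le C\mathcal I+C\delta(\eps+\cC)\le C(\eps+\delta\cZ_h).
\]
The next value of $\dot w$ is $(1-\ds)\dot w+\tilde w^\circ-w^\circ$, and initially $|\dot w|\le C\eps$. Summing gives \eqref{d2}.

\smallskip
\noindent\underline{Step 3. Waves near the edges.}
Let $j>k$ and $\xi_\circ\in\{0,1\}$. Let $\omega$ decrease linearly from $1$ to $0$ on $[\xi_\circ-2\varrho,\xi_\circ+2\varrho]$, and be constant on either side. By (a), the motion of the pieces lowers $\sum_m\omega(\xi_m)|\alpha_j^m|$, in conditional mean, by at least
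\[
c\varrho^{-1}\ds\sum_{|\xi_m-\xi_\circ|\le\varrho}|\alpha^m_j| .
\]
The rest of the step raises it by at most $C\sum_m|\tilde\alpha^m-\beta^m|$. The case $j<k$ is symmetric. So $\Sigma\,\ds\,D_\varrho\le C\varrho(\eps+\cZ_h)$. By \eqref{basic}, \eqref{cre} and \eqref{in},
\begin{equation}\label{X}
X:=\eps+\mathcal I+\Sigma\big(\ds(N+Y)+\cR\big)\le C\big(\eps+\varrho^{-1}\cN_h+(\varrho+\delta)\cZ_h\big).
\end{equation}

\noindent\underline{Step 4. The weighted functionals.}
A piece counted in $L_+$ moves to the right with probability at least $c\kappa$. If $Kh\le1$, it then loses at least the fraction $Kh/2$ of its weight. We count a piece that reaches node $M$ with weight $1$, and afterwards discard it. By \eqref{tri} and Lemma \ref{local}, the matrix $\hat\sB$ adds at most $C_1\ds\,L_+$, with $C_1$ independent of $K$. Summing over the steps,
\[
(\tfrac12cK-C_1)\,\Sigma\,\ds\,L_+\le Ce^KX .
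\]
The same argument applies to $L_-$, except that right-going waves at interior nodes also create left-going waves. Thus
\[
(\tfrac12cK-C_1)\,\Sigma\,\ds\,L_-\le Ce^K(X+\Sigma\,\ds\,L_+).
\]
We fix $K=2(C_1+1)/c$. The transversal waves in $D$ that appear in neither functional lie at the edges, and are counted in $Y$. Therefore
\[
\Sigma\,\ds\sum_{m=0}^M\sum_{j\ne k}|\alpha_j^m|\le CX .
\]

For the $k$-waves we use $\hat b_{kk}=-1$ at the interior nodes. A shock at an edge stays there by (b), and Lemma \ref{local} shortens it by the fraction $\ds/2$. Hence
\begin{align*}
\tilde L_k-L_k\le{}&-\ds\Big(\sum_{0<m<M}|\alpha_k^m|+\tfrac12(\alpha_k^0)^-+\tfrac12(\alpha_k^M)^-\Big)\\
&+C\ds\sum_{m=0}^M\sum_{j\ne k}|\alpha_j^m|+C\big(\ds(N+Y)+\cR\big).
\end{align*}
Summing, we obtain $\cZ_h\le CX$. In \eqref{X} we now fix $\varrho$ small and require $\delta$ to be small, so that the term with $\cZ_h$ is absorbed. Together with \eqref{A}, this proves \eqref{d1}.
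\end{proof}

\section{Existence of Entropy Solutions}\label{s5}

It remains to bound $\cN_h$. We do this on the limit of the approximations, up to the limit of their stopping times.

Regard $U^h$ as piecewise constant in $s$. The functions $U^h$ and $y^h$ have uniformly bounded variation, and they change by $O(\ds/\kappa)$ in $L^1$ at each step. Pass to a subsequence along which the stopping times tend to some $s_\infty\le s_*$. By Helly's theorem we may assume that $U^h\to U$ and $y^h\to y$ in $L^1_{\rm loc}$ at each time $s<s_\infty$, and that $P^h\to P$ uniformly. We may also assume that $\sigma_\pm,\dot w,\sJ^0,\sJ^1$ converge weak-$*$, and that $\cZ_h\to\cZ$ and $\cN_h\to\cN$. Both $\cZ$ and $\cN$ are finite. The weak-$*$ limits keep their names, and $\sigma_\pm=a_\pm+\dot a_\pm$.

\begin{lemma}\label{cons}
The limit $U$ is an entropy solution of \eqref{xi} for $0<s<s_\infty$. The function $y$ solves \eqref{y}, and the traces of $\sJ$ at $\xi=0,1$ are $\sJ^0,\sJ^1$.
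\end{lemma}

\begin{proof}
Let $(\eta,\psi)$ be a convex entropy pair. This includes the pairs $\pm(U_i,f_i)$. Let $\phi\ge0$ be a test function. It suffices to consider countable dense families of both. Integrate the entropy inequality for $V_m$ over a rectangle of width $h$ and height $\ds$. Writing $[\,\cdot\,]_m$ for the jump of a function of $U^h$ at $\xi_m$, we get
\[
\mathbb E\int\phi\,\big(\eta(U^*)-\eta(U^h)\big)d\xi\le-\frac{\ds}{\ell}\sum_m\phi(\xi_m)[\psi-\sigma(\xi_m)\eta]_m+O(h^2).
\]
The jumps on the right make up the measure
\[
\psi(U^h)_\xi-\sigma\,\eta(U^h)_\xi-\mathbf 1_{(0,1)}D\eta\,(A-\sigma)\mathcal Y .
\]
On an inner cell $I_m$, Step 4 of the scheme adds to $U^*$ the quantity
\[
\ds\,(\partial_P\bar U^P\dot P+RH_m)+R(\tilde\Psi-\Psi)+O(\ds^2).
\]
The quotients $(\tilde\Psi-\Psi)/\ds$ are bounded and tend weak-$*$ to $\Psi_s$. Every weakly convergent factor enters affinely and is multiplied by a strongly convergent one. Sum over the steps, and use Remark \ref{mart} and \eqref{id}. In the limit,
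\begin{equation}\label{defect}
\eta(U)_s+\ell^{-1}\big(\psi(U)_\xi-\sigma\eta(U)_\xi\big)\le\mathbf 1_{(0,1)}D\eta(U)\,R\,(\Psi_s-\Xi+\sT\sJ),
\end{equation}
with equality for the conserved components.

Repeat the computation for the conserved components on $[0,1]$ alone, using only the inner halves of the rectangles at the edges. The fluxes through the edges are then those of $V_0(0+)$ and $V_M(0-)$. So $y$ satisfies \eqref{y} with the extra source $\Psi_s-\Xi+\sT\sJ$, and with boundary fluxes $\sJ^0,\sJ^1$. The extra source has only right-going components. Thus the left-going components of \eqref{y} hold exactly. This implies \eqref{Xi}, so the extra source and the right side of \eqref{defect} vanish.
\end{proof}

\begin{lemma}\label{close}
If $\delta$ is small enough, then $\cZ+\cN\le C\eps$.
\end{lemma}

\begin{proof}
We may assume $s_\infty>0$. By \eqref{basic}, \eqref{d2} and lower semicontinuity,
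\[
\int_0^{s_\infty}\|y\|_{BV(0,1)}\,ds\le C\cZ,\qquad \int_0^{s_\infty}|\dot w|\,ds\le C(\eps+\delta\cZ).
\]
Hence \eqref{y} gives $\|y_s\|\le C\cZ$. It also gives
\begin{equation}\label{F}
y_s+\Lambda y_\xi=\sB y+F,\qquad \|F\|\le C(\eps+\delta\cZ),
\end{equation}
because the arguments of $\sJ$ and $\sG$ are within $O(\delta)$ of the base point.

Next we estimate the incoming traces. At a level of the scheme, write $V_0(0+)=\Gamma(0,y^0,P)$. Then $|y^0|\le CZ$. This state is separated from $U^h(0-)$ by left-going waves and a $k$-wave only. For $j>k$, \eqref{Pi} and the definition of $w^\circ$ give
\begin{align*}
y_j^0&=\Pi_j\big(\mathsf w(V_0(0+))-w\big)+O(\delta Z)\\
&=\Pi_j\big(\mathsf w(U^h(0-))-w\big)+O(\delta Z)=\Pi_j\dot w+O(\delta Z).
\end{align*}
So $|\sJ_j^0|\le C(|\dot w|+\delta Z)$. In the limit, $\|\sJ^0_j\|_{L^1}\le C(\eps+\delta\cZ)$. By Lemma \ref{cons},
\[
\sJ_j^0=\Lambda_{jj}(0)\,y_j(s,0+)+O(\delta|y(s,0+)|).
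\]
The edge $\xi=1$ is treated in the same way. Thus the incoming traces $g$ of $y^\perp$ satisfy $\|g\|_{L^1}\le C(\eps+\delta\cZ)$.

The transversal part of \eqref{F} contains $y_k$ only through $F$. Lemma \ref{lin} therefore yields
\[
\|y^\perp\|_{L^1}\le C\tau\cZ+C_\tau(\eps+\delta\cZ).
\]
The $k$-th equation in \eqref{F} is $\partial_sy_k+y_k=\sum_{i\ne k}b_{ki}y_i+F_k$. It gives
\[
\|y_k\|_{L^1}\le C(\eps+\|y^\perp\|_{L^1}+\|F\|).
\]
By the strong convergence of $y^h$ and \eqref{d2}, we conclude that
\[
\cN\le C\tau\cZ+C_\tau(\eps+\delta\cZ).
\]
On the other hand, $\cZ\le C(\eps+\cN)$ by \eqref{d1}. Choose first $\tau$ and then $\delta$ small enough to absorb the terms with $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Fix $\delta$ as above. By \eqref{d1} and Lemma \ref{close}, $\max\mathcal A\le C\eps+o(1)$ along the subsequence. Choose $\eps_0$ so that $C\eps_0<\delta/2$. Then for small $h$ the scheme does not stop before $s_*$, and $s_\infty=s_*$.

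In the limit, $|P-\bar P|$, $\|y\|_{BV(0,1)}$, and the BV norms of $U-\bar U(0)$ on $\xi<0$ and of $U-\bar U(1)$ on $\xi>1$, are all $O(\eps)$. As a function of $\theta$ on $(a_-,a_+)$, the difference $\bar U^w-\bar U$ has BV norm $O(|P-\bar P|)$. The variation of $\bar U$ outside $(a_-,a_+)$ has the same bound. This proves \eqref{est} for $1\le t<e^{s_*}$, with $C_0$ independent of $s_*$ and $\xi_*$.

Solutions that satisfy \eqref{est} are uniformly Lipschitz in $t$ with values in $L^1_{\rm loc}$. By Helly's theorem we may therefore let $s_*\to\infty$, and remove the assumption that $U_0$ is constant far away. Scaling gives every $t_0>0$, with the same constants. If $t_0=0$, solve from time $t_1>0$ with the data $U_{\rm b}(t_1,\cdot)+U_0-U_{\rm b}(0,\cdot)$, and let $t_1\to0$. The same compactness gives the required solution.
\end{proof}

\section{Appendix}\label{app}

We return to a general interval $[\theta_-,\theta_+]$.

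\subsection{Proof of Theorem \ref{thm:mhd}}
For a fast wave, $k$ is an extreme family. Then \eqref{evp} is an initial value problem with zero data, and there are no eigenvalues. For a slow wave we may assume $\theta=c_s>0$, by reflection in $x$.

Let $S$ be the specific entropy. For smooth solutions, \eqref{mhd} is equivalent to
\[
\mathbf X_t=\mathbf Y_x,\qquad \mathbf Y_t=(D_{\mathbf X}\mathcal W)_x,\qquad S_t=0,
\]
where $\mathbf X=(v,v\mathbf B/B_1)$, $\mathbf Y=(u,\mathbf u)$ and $\mathcal W=e(v,S)+\frac12v|\mathbf B|^2$. The symmetric matrix $\mathsf M=D^2_{\mathbf X}\mathcal W$ has eigenvalues $c_s^2,c_A^2,c_f^2$. Hence $\mathsf M\ge\theta^2I$ along the wave.

Let $y^\perp$ solve \eqref{evp} with $\re\mu>-1$. Setting $(\mu+1)y_k=\sum_{i\ne k}b_{ki}y_i$ gives a solution $t^\mu(\mathbf x,\mathbf y,\mathsf s)(x/t)$ of the linearized equations for $(\mathbf X,\mathbf Y,S)$. The component $\mathsf s$ is a multiple of the component $y_j$ with $\lambda_j=0$. It satisfies $\mu\mathsf s=\theta\mathsf s'$ and $\mathsf s(\theta_+)=0$, so $\mathsf s=0$. The remaining equations are
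\[
(\mathbf y+\theta\mathbf x)'=(\mu+1)\mathbf x,\qquad (\mathsf M\mathbf x+\theta\mathbf y)'=(\mu+1)\mathbf y .
\]
Therefore $\mathcal F=\re\big(\overline{(\mathbf y+\theta\mathbf x)}\cdot(\mathsf M\mathbf x+\theta\mathbf y)\big)$ satisfies
\[
\mathcal F'=(\re\mu+1)\big(|\mathbf y+\theta\mathbf x|^2+\bar{\mathbf x}\cdot(\mathsf M-\theta^2)\mathbf x\big)\ge0 .
\]
An eigenvector with speed $\lambda_j\ne0$ has the form $(\mathbf x_j,-\lambda_j\mathbf x_j)$, where $\mathsf M\mathbf x_j=\lambda_j^2\mathbf x_j$. The cross terms between the speeds $\pm\lambda_j$ are purely imaginary, and all other cross terms vanish by orthogonality. So
\[
\mathcal F=-\sum_{\lambda_j\ne0}\lambda_j(\lambda_j-\theta)^2|\mathbf x_j|^2|y_j|^2 .
\]
Since $\theta$ is the smallest positive speed, the boundary conditions give $\mathcal F(\theta_-)\ge0\ge\mathcal F(\theta_+)$. Thus $\mathcal F(\theta_-)=0$. Then $y^\perp(\theta_-)=0$, and hence $y^\perp\equiv0$. \qed

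\begin{remark}
The same proof applies to the slowest family of any system of elastodynamics $\mathbf X_t=\mathbf Y_x$, $\mathbf Y_t=(D\mathcal W(\mathbf X))_x$ with $D^2\mathcal W>0$ that satisfies our standing assumptions.
\end{remark}

\subsection{Comparison with the weight condition}

\begin{lemma}
Condition \eqref{W} implies spectral stability. It fails for every slow wave of \eqref{mhd} that has $B_1^2\ge4\gamma p$ at its denser end and along which $v$ changes by a factor of at least $\exp(12)$. Such waves exist.
\end{lemma}

\begin{proof}
Let $y^\perp\ne0$ solve \eqref{evp} with $\re\mu\ge0$. By \eqref{W}, the function $\sum_{j\ne k}\sgn(j-k)\,\omega_j|y_j|$ is strictly decreasing. But it is nonpositive at $\theta_-$ and nonnegative at $\theta_+$. This contradiction proves the first assertion.

Now take a slow wave with $\theta=c_s$, and $B_1>0$. Let $c_0=(\gamma p/v)^{1/2}$, and recall that $c_A=B_1v^{-1/2}$ and $c_s<c_0$. Along the wave $\theta$ decreases as $v$ increases, and
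\[
\frac{d}{dv}\frac{|\mathbf B|^2}{2}=c_0^2-\theta^2\in\Big(0,-\frac{dp}{dv}\Big).
\]
So $|\mathbf B|$ increases and stays bounded, and the curve extends to arbitrarily large $v$.

The direction of $\mathbf B$ is constant along the wave. By Galilean invariance we may take $\mathbf u$ parallel to it. In the components of $(v\mathbf B,\mathbf u)$ normal to this direction, the Alfv\'en eigenvectors are $r_\pm=(v^{1/4},\mp v^{-1/4})$, with speeds $\pm c_A$. Thus $r_\pm'=g\,r_\mp$, where $g=v'/(4v)$. Put $m=(c_A-\theta)/(c_A+\theta)$. Condition \eqref{W} requires
\[
-\omega_+'>-\frac{c_A'}{c_A-\theta}\,\omega_++|g|m\,\omega_-,\qquad
\omega_-'>\frac{c_A'}{c_A+\theta}\,\omega_-+\frac{|g|}{m}\,\omega_+ .
\]
For $\chi=m\,\omega_-/\omega_+$ this gives
\[
\chi'>|g|(1+\chi^2)-\frac{2c_A\chi}{c_A^2-\theta^2},\qquad\text{hence}\qquad (\arctan\chi)'>|g|-\frac{c_A}{c_A^2-\theta^2}.
\]
Let $c_+$ be the value of $c_0$ at the denser end $\theta_+$. By hypothesis $\theta<c_0\le c_A/2$ along the wave, and
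\[
c_A\ge2c_+(c_0/c_+)^{1/(\gamma+1)}\ge2(c_+\theta)^{1/2}.
\]
Therefore
\[
\int_{\theta_-}^{\theta_+}\frac{c_A\,d\theta}{c_A^2-\theta^2}\le\frac43\int_0^{c_+}\frac{d\theta}{2(c_+\theta)^{1/2}}=\frac43 .
\]
Since $0<\arctan\chi<\pi/2$, we obtain $\log\big(v(\theta_-)/v(\theta_+)\big)<2\pi+\frac{16}3<12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{BC} A. Bressan and R. M. Colombo, Unique solutions of $2\times2$ conservation laws with large data, \emph{Indiana Univ. Math. J.}, \textbf{44} (1995).

\bibitem{CKZ} G.-Q. Chen, J. Kuang and Y. Zhang, Two-dimensional steady supersonic exothermically reacting Euler flow past Lipschitz bending walls, \emph{SIAM J. Math. Anal.}, \textbf{49} (2017).

\bibitem{D1} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th edition, Springer, 2016.

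\bibitem{D2} C. M. Dafermos, Hyperbolic systems of balance laws with weak dissipation, \emph{J. Hyperbolic Differ. Equ.}, \textbf{3} (2006).

\bibitem{DH} C. M. Dafermos and L. Hsiao, Hyperbolic systems of balance laws with inhomogeneity and dissipation, \emph{Indiana Univ. Math. J.}, \textbf{31} (1982).

\bibitem{DKZ} M. Ding, J. Kuang and Y. Zhang, Global stability of rarefaction wave to the 1-D piston problem for the compressible full Euler equations, \emph{J. Math. Anal. Appl.}, \textbf{448} (2017).

\bibitem{DY} M. Ding and H. Yuan, Stability of transonic jets with strong rarefaction waves for two-dimensional steady compressible Euler system, arXiv preprint, 2018.

\bibitem{FR} G. Faye and L. M. Rodrigues, Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws, arXiv:2207.12686.

\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.}, \textbf{18} (1965).

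\bibitem{JL} J. Jia and T. Luo, Multi-dimensional structural stability of mixed Riemann configurations containing centered rarefaction waves and surfaces of discontinuities of gas dynamics, arXiv:2603.14696.

\bibitem{L1} M. Lewicka, Well-posedness for hyperbolic systems of conservation laws with large BV data, \emph{Arch. Ration. Mech. Anal.}, \textbf{173} (2004).

\bibitem{L2} M. Lewicka, Stability conditions for strong rarefaction waves, \emph{SIAM J. Math. Anal.}, \textbf{36} (2005).

\bibitem{L3} M. Lewicka, Lyapunov functional for solutions of systems of conservation laws containing a strong rarefaction, \emph{SIAM J. Math. Anal.}, \textbf{36} (2005).

\bibitem{LT} M. Lewicka and K. Trivisa, On the $L^1$ well posedness of systems of conservation laws near solutions containing two large shocks, \emph{J. Differential Equations}, \textbf{179} (2002).

\bibitem{LZ} M. Lewicka and K. Zumbrun, Spectral stability conditions for shock wave patterns, \emph{J. Hyperbolic Differ. Equ.}, \textbf{4} (2007).

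\bibitem{LS} X.-B. Lin and S. Schecter, Stability of self-similar solutions of the Dafermos regularization of a system of conservation laws, \emph{SIAM J. Math. Anal.}, \textbf{35} (2003).

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, \emph{SIAM J. Math. Anal.}, \textbf{37} (2005).

\bibitem{Sc} S. Schochet, Sufficient conditions for local existence via Glimm's scheme for large BV data, \emph{J. Differential Equations}, \textbf{89} (1991).

\bibitem{Zh} Y. Zhang, Steady supersonic flow over a bending wall, \emph{Nonlinear Anal. Real World Appl.}, \textbf{12} (2011).

\end{thebibliography}
\end{document}
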